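\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}

\title{Convexity under the inverse pentagram map:\\ a proof by one affine function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izosimov characterized the convex polygons that stay convex under all iterates of the inverse pentagram map. His proof uses projective duality, Schwartz's collapse theorem and Glick's theorem on the limit point. We give a short proof that needs none of these and uses only affine functions on the plane. We also give the direct proof of the concentric conics criterion for pentagons that Izosimov asked for, and extend it to convex Poncelet polygons.
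\end{abstract}

\section{Introduction}

Let $P$ be a polygon in $\R^2$ with vertices $p_i$, $i\in\mathbb Z/n$, where $n\ge5$ throughout. \emph{Side $i$} is the segment $p_ip_{i+1}$, and $L_i$ is the line containing it. The polygon is \emph{convex} if, for every $i$, all the other vertices lie strictly on one side of $L_i$. We then also write $P$ for the closed region it bounds. The inverse pentagram map $S$ sends $P$ to the polygon with vertices
\[
q_i=L_{i-1}\cap L_{i+1}.
\]
Convexity of $S(P)$ includes the requirement that no $q_i$ is at infinity.

Let $A_i$ be the area of the triangle $p_{i-1}p_ip_{i+1}$, and let $v_i=(p_i,1)\in\R^3$. Define the vector $d_P$ and \emph{Glick's operator} $G_P\colon\R^3\to\R^3$ by
\[
d_P=\sum_i\frac{p_{i+1}-p_{i-1}}{A_i},
\qquad
G_P(v)=nv-\sum_i\frac{\det(v_{i-1},v,v_{i+1})}{\det(v_{i-1},v_i,v_{i+1})}\,v_i .
\]
As in \cite[Section 2]{I}, the projective mapping $G_P$ is \emph{affine} if the preimage of the line at infinity is the line at infinity. That is, the last row of its matrix is $(0,0,\kappa)$ with $\kappa\neq0$.

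\begin{theorem}[Izosimov \cite{I}]\label{main}
For a convex polygon $P$ with at least five vertices, the following are equivalent:
\begin{enumerate}
\item[(a)] $S^k(P)$ is convex for every $k\ge0$;
\item[(b)] $d_P=0$;
\item[(c)] $G_P$ is affine.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
The only proof I know of is the original one, and the recent paper \cite{Z} quotes the result from there. In it, (b)$\Leftrightarrow$(c) is a computation, while (a)$\Leftrightarrow$(c) combines four ingredients:
\begin{itemize}
\item Schwartz's theorem that the pentagram map $D=S^{-1}$ shrinks every convex polygon to a point \cite[Theorem 3.1]{S};
\item Glick's results that $G_P$ is conserved, is transposed by duality, maps $P$ into its interior, and fixes the limit point \cite{G};
\item an argument with M\"obius transformations showing that $G_P$ has no other fixed point in $P$;
\item a duality argument showing that (a) holds exactly when the limit point of the dual polygon is the line at infinity.
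\end{itemize}
Izosimov also shows that the polygons satisfying (a) form a subvariety of codimension two. Using Kasner's theorem \cite{K}, he shows that a pentagon satisfies (a) exactly when its inscribed and circumscribed conics are concentric.

\paragraph{What is new.}
Section~\ref{sec:proof} is a complete proof of Theorem~\ref{main} that relies on no cited result. It uses no duality, limit point, fixed point or compactness argument. We attach to $P$ an affine function $F_P$ that is conserved by $S$ and is constant exactly when (b) or (c) holds. The function $n-F_P$ is the last row of $G_P$, so its conservation is due to Glick \cite[Theorem 3.1]{G}; we derive it by a scalar version of his reindexing argument. The two new steps each concern a single application of $S$:
\begin{itemize}
\item If $S(P)$ is not convex, then $F_P$ takes different values at the two ends of some side.
\item If $S(P)$ is convex, then $F_P\le0$ on $P$, and $S(P)$ contains the dilate of $P$ by the factor $1+1/|F_P(O)|$ about any interior point $O$.
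\end{itemize}

The later sections are not needed for Theorem~\ref{main}. Section~\ref{sec:cons} gives an explicit bound on how long convexity can last when $d_P\ne0$, and obtains Schwartz's collapse theorem as a by-product. Sections~\ref{sec:codim} and~\ref{sec:conics} reprove the other two results of \cite{I}. The criterion for pentagons is proved for all convex Poncelet polygons, as predicted in a remark in \cite{I}.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Label the vertices counterclockwise; reversing the labels does not affect (a), (b) or (c). Let $h_i$ be the signed distance to $L_i$, positive inside $P$.

\subsection*{The function $F_P$}

Let $\lambda_i$ be the affine function equal to $1$ at $p_i$ and to $0$ at $p_{i-1}$ and $p_{i+1}$. Put
\[
F_P=\sum_i\lambda_i .
\]
Let $\alpha_i$ and $\beta_i$ be the positive multiples of $h_i$ with $\alpha_i(p_{i-1})=\beta_i(p_{i+2})=1$. Comparing values at $p_{i-1},p_i,p_{i+1}$ gives $\lambda_i=1-\alpha_i-\beta_{i-1}$. Shifting the index of $\alpha$ in the sum, we get
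\begin{equation}\label{regroup}
F_P=\sum_i\mu_i,\qquad\text{where}\quad \mu_i=1-\alpha_{i+1}-\beta_{i-1}.
\end{equation}
The function $\mu_i$ vanishes at $p_i$ and $p_{i+1}$, hence on $L_i$. It equals $1$ at $q_i$ whenever $q_i$ is finite. Since $q_{i-1},q_{i+1}\in L_i$, the $\mu_i$ are the functions $\lambda_i$ of the polygon $S(P)$ when that polygon is convex. Thus
\begin{equation}\label{inv}
F_{S(P)}=F_P\qquad\text{if $S(P)$ is convex.}
\end{equation}

\subsection*{Conditions (b) and (c) both say that $F_P$ is constant}

We have $\lambda_i(x)=\det(x-p_{i-1},\,p_{i+1}-p_{i-1})/(2A_i)$, so
\begin{equation}\label{grad}
F_P(x)=F_P(0)+\tfrac12\det(x,d_P).
\end{equation}
This settles (b). For $v=(x,1)$, the $i$th ratio of determinants in $G_P(v)$ is $\lambda_i(x)$. So the last coordinate of $G_P(v)$ is $n-F_P(x)=\sum_i(\alpha_i+\beta_i)(x)$, which is positive inside $P$. This settles (c).

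\subsection*{When is $S(P)$ convex?}

Call side $i$ \emph{good} if $q_i$ is finite and $h_i(q_i)<0$, that is, if the extensions of the two neighbouring sides meet beyond side $i$. Equivalently, $\theta_i+\theta_{i+1}<\pi$, where $\theta_i$ is the exterior angle at $p_i$. Since $\mu_i$ vanishes on $L_i$ and $\mu_i(q_i)=1$,
\begin{equation}\label{sign}
\text{if side $i$ is good, then $\mu_i$ is a negative multiple of $h_i$.}
\end{equation}
The next fact is clear from a picture, but we include a proof.

\begin{lemma}\label{good}
$S(P)$ is convex if and only if all sides of $P$ are good. In that case
\begin{equation}\label{region}
S(P)=\{x:\ \mu_i(x)+\mu_{i+1}(x)\le1\ \text{ for all } i\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $S(P)$ is convex. Its diagonals $q_{i-3}q_{i-1}$ and $q_{i-2}q_i$ cross at $p_{i-1}$. The line $L_i=q_{i-1}q_{i+1}$ strictly separates $q_i$ from $q_{i-3}$, hence from $p_{i-1}$. So side $i$ is good.

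Suppose all sides are good, and let $j\neq i$. The polygon $P$ lies in the angle $p_jq_jp_{j+1}$, beyond side $j$. So the segment from $q_j$ to the midpoint $m$ of side $i$ meets side $j$, at a point $y\ne m$. Since $\mu_i(m)=0$ and $\mu_i(y)\le0$, we get $\mu_i(q_j)\le0$. Therefore $\mu_i+\mu_{i+1}$, which equals $1$ at the distinct points $q_i$ and $q_{i+1}$, is at most $0$ at every other vertex of $S(P)$. This proves convexity and \eqref{region}.
\end{proof}

\subsection*{If $F_P$ is constant, then (a) holds}

By Lemma~\ref{good}, \eqref{inv} and induction, it suffices to show that all sides of $P$ are good. Some side is good, because $\sum_i(\theta_i+\theta_{i+1})=4\pi<n\pi$. If not all are, shift the labels so that side $0$ is not good and side $1$ is good.

Walk along side $n-1$, from $p_{-1}$ to $p_0$. For $1\le j\le n-1$, the direction of the walk is that of side $j$ turned to the left through the angle
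\[
\theta_{j+1}+\dots+\theta_{n-1}\ \le\ 2\pi-\theta_0-\theta_1\ \le\ \pi .
\]
So no $h_j$ with $j\ne0$ decreases along the walk. By \eqref{regroup}, no $\mu_i$ with $i\neq\pm1$ increases. Nor does $\mu_1$, by \eqref{sign}, and $\mu_{-1}$ is zero along the walk. Finally, the walk leaves the line $L_{-2}$, so $h_{-2}$ strictly increases and $\mu_{-3}$ strictly decreases; here $-3\not\equiv\pm1 \pmod n$ because $n\ge5$. Hence $F_P(p_0)<F_P(p_{-1})$, a contradiction.

\subsection*{If (a) holds, then $F_P$ is constant}

\begin{lemma}\label{dilate}
Suppose $S(P)$ is convex and the origin is interior to $P$. Put $c=-F_P(0)$. Then $F_P\le0$ on $P$, $c>0$, and $(1+1/c)\,P\subset S(P)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{good} and \eqref{sign}, each $\mu_i$ is nonpositive on $P$ and negative at $0$. This gives the first two claims. For $x\in P$,
\[
\mu_i\Bigl(\bigl(1+\tfrac1c\bigr)x\Bigr)=\bigl(1+\tfrac1c\bigr)\mu_i(x)-\frac{\mu_i(0)}c\ \le\ -\frac{\mu_i(0)}c .
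\]
The $n$ numbers on the right are positive and sum to $1$. So $(1+1/c)x\in S(P)$ by \eqref{region}.
\end{proof}

Assume (a), and put the origin inside $P$. By \eqref{inv}, all the polygons $S^k(P)$ have the same function $F_P$, and hence the same $c$. By Lemma~\ref{dilate} and induction, $S^k(P)$ contains $(1+1/c)^kP$, and $F_P\le0$ on $S^k(P)$. So the affine function $F_P$ is nonpositive on the whole plane, and is therefore constant. This completes the proof of Theorem~\ref{main}.\qed

\section{Two by-products}\label{sec:cons}

\begin{corollary}
Let $P$ be convex with $d_P\ne0$. Suppose $P$ contains the disc of radius $r>0$ about the origin, and put $c=-F_P(0)$. If $k\ge0$ and $S(P),\dots,S^{k+1}(P)$ are convex, then $c>0$ and
\[
\Bigl(1+\frac1c\Bigr)^k\le\frac{2c}{r\,|d_P|}.
\]
\end{corollary}

\begin{proof}
As above, $F_P\le0$ on the disc of radius $R=r(1+1/c)^k$ about the origin. By \eqref{grad}, the maximum of $F_P$ on that disc is $-c+R|d_P|/2$.
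\end{proof}

\begin{corollary}[Schwartz \cite{S}]
The pentagram iterates $D^k(P)$ of a convex polygon shrink exponentially to a point.
\end{corollary}

\begin{proof}
Each iterate is a convex polygon in the interior of the previous one, so by compactness they have a common interior point. Take it as the origin and put $c=-F_P(0)$. By \eqref{inv} and Lemma~\ref{dilate}, applied to $D(P),D^2(P),\dots$, we have $c>0$ and $D^k(P)\subset(1+1/c)^{-k}P$.
\end{proof}

For generalizations of the collapse of forward iterates, and of the fact that backward iterates fill out an affine plane, see \cite{S2}.

\section{Codimension two}\label{sec:codim}

From now on, extend affine functions to linear forms on $\R^3$ by identifying $x$ with $(x,1)$. The forms $\alpha_i,\lambda_i,\beta_{i-1}$ are the basis dual to $v_{i-1},v_i,v_{i+1}$. So $v-\lambda_i(v)v_i=\alpha_i(v)v_{i-1}+\beta_{i-1}(v)v_{i+1}$, and summing gives a formula of Glick \cite[proof of Proposition 4.1]{G}:
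\begin{equation}\label{positive}
G_P(v)=\sum_i\bigl(\alpha_{i+1}(v)+\beta_{i-2}(v)\bigr)v_i .
\end{equation}

\begin{lemma}\label{simple}
If $P$ is convex and $d_P=0$, then $G_P=\kappa\left(\begin{smallmatrix}M&b\\0&1\end{smallmatrix}\right)$, where $\kappa>0$ and the $2\times2$ matrix $M-I$ is invertible. In particular, $\kappa$ is a simple eigenvalue of $G_P$.
\end{lemma}

\begin{proof}
The block form is (c), with $\kappa=n-F_P>0$. Sides $i+1$ and $i-2$ are disjoint, so all coefficients in \eqref{positive} are positive on $P$. Hence $x\mapsto Mx+b$ maps $P$ into its interior. Suppose $Mu=u$ with $u\ne0$. Then a longest chord of $P$ parallel to $u$ is mapped to a translate of itself in the interior of $P$. That translate can be lengthened within $P$, a contradiction.
\end{proof}

\begin{proposition}[\cite{I}]
In the open set of convex $n$-gons in $\R^{2n}$, those satisfying (a) form a nonempty smooth submanifold of codimension two, cut out by two polynomial equations. In particular, this set has measure zero.
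\end{proposition}

\begin{proof}
The equations are $d_P=0$ with denominators cleared. The regular $n$-gon satisfies them by symmetry. It remains to show that $P\mapsto d_P$ is a submersion at each of its zeros. Following an idea credited in \cite{I} to the referee, we move $P$ by projective maps.

For a small row vector $a\in\R^2$, let $P_a$ be the image of $P$ under $T_a=\left(\begin{smallmatrix}I&0\\a&1\end{smallmatrix}\right)$. The definition of $G_P$ is unchanged by rescaling the $v_i$, so $G_{P_a}=T_aG_PT_a^{-1}$. The first two entries of the last row of this matrix are
\[
\kappa\bigl(aM-(1+ab)a\bigr)=\kappa\,a(M-I)+O(|a|^2).
\]
By \eqref{grad}, they are the coefficients of the form $x\mapsto-\frac12\det(x,d_{P_a})$. By Lemma~\ref{simple}, the map $a\mapsto d_{P_a}$ therefore has invertible derivative at $0$.
\end{proof}

\section{Pentagons and Poncelet polygons}\label{sec:conics}

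Call a convex polygon \emph{Poncelet} if its vertices lie on a nondegenerate conic $\Gamma$ and it contains an ellipse $E$ tangent to all its sides. Every convex pentagon is Poncelet, with $\Gamma$ and $E$ its classical circumscribed and inscribed conics. The centre of a conic is the pole of the line at infinity.

\begin{theorem}\label{poncelet}
A convex Poncelet polygon with $n\ge5$ vertices has $d_P=0$ if and only if $\Gamma$ and $E$ are concentric.
\end{theorem}

For $n=5$ this is proved in \cite{I} through the dynamics, with the remark that there should be an elementary direct proof. The proof below shows that $G_P$ is self-adjoint with respect to both conics. Compare the symmetry of the monodromy invariants of inscribed polygons in \cite{ST}.

\begin{lemma}\label{adjoint}
Let $B$ be a nondegenerate symmetric bilinear form on a three-dimensional real vector space. Let $u_i$, $i\in\mathbb Z/n$, be vectors with $B(u_i,u_i)=0$, any three consecutive ones independent. Let $\varphi_i$ be the linear form with $\varphi_i(u_i)=1$ and $\varphi_i(u_{i\pm1})=0$. Then the operator $K\colon v\mapsto\sum_i\varphi_i(v)u_i$ is self-adjoint with respect to $B$.
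\end{lemma}

\begin{proof}
Put $t_i=B(u_i,\cdot)$ and $b_i=B(u_i,u_{i+1})$. We have $b_i\neq0$, since $B$ cannot vanish identically on a plane. Evaluating at $u_{i-1},u_i,u_{i+1}$ shows that
\[
\varphi_i=\frac{t_{i-1}}{2b_{i-1}}+\frac{t_{i+1}}{2b_i}-\gamma_it_i,
\qquad \gamma_i=\frac{B(u_{i-1},u_{i+1})}{2b_{i-1}b_i}.
\]
Hence
\[
B(Kv,w)=\sum_i\varphi_i(v)t_i(w)
=\sum_i\frac{t_i(v)t_{i+1}(w)+t_{i+1}(v)t_i(w)}{2b_i}-\sum_i\gamma_it_i(v)t_i(w),
\]
which is symmetric in $v$ and $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poncelet}]
Let $B_\Gamma$ and $B_E$ be symmetric matrices defining the conics. Write $G=G_P$ and $K=nI-G$. Lemma~\ref{adjoint} with $u_i=v_i$ shows that $B_\Gamma K$ is symmetric.

For $E$, note that $\alpha_{i-1},\alpha_i,\alpha_{i+1}$ are independent, since $L_{i-1}\cap L_i=p_i\notin L_{i+1}$. Define $w_i\in\R^3$ by $\alpha_i(w_i)=1$ and $\alpha_{i\pm1}(w_i)=0$. The forms $\alpha_{i+1},\beta_{i-1},\alpha_i$ are the basis dual to $v_i,v_{i+1},w_i$, so
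\[
v=\alpha_{i+1}(v)v_i+\beta_{i-1}(v)v_{i+1}+\alpha_i(v)w_i .
\]
Summing and using \eqref{positive} gives $Kv=\sum_i\alpha_i(v)w_i$. Thus $K^{\mathsf T}$ sends a form $f$ to $\sum_if(w_i)\alpha_i$. Tangency of $L_i$ to $E$ means that $\alpha_i$ is null for $B_E^{-1}$. So Lemma~\ref{adjoint} with $u_i=\alpha_i$ shows that $B_E^{-1}K^{\mathsf T}$ is symmetric, and hence so is $B_EK$. Therefore
\begin{equation}\label{sym}
B_\Gamma G\ \text{ and }\ B_EG\ \text{ are symmetric.}
\end{equation}

Suppose $d_P=0$, and let $e=(0,0,1)^{\mathsf T}$, so that $G^{\mathsf T}e=\kappa e$. For either conic, with matrix $B$, the centre is represented by $B^{-1}e$. By \eqref{sym}, $GB^{-1}e=B^{-1}G^{\mathsf T}e=\kappa B^{-1}e$. The eigenvalue $\kappa$ is simple by Lemma~\ref{simple}, so the two centres coincide.

Conversely, suppose the conics are concentric. Constancy of $F_P$ is an affine invariant, so we may assume that $E$ is $x^2+y^2=1$ and $\Gamma$ is $sx^2+ty^2=1$. If $\Gamma$ were a hyperbola, then $P$, which contains the centre, would have three vertices on one branch and a vertex on the other. The middle one of the three would lie inside the triangle formed by the remaining three points, contradicting convexity.

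So $\Gamma$ is an ellipse. The circle $E$ lies in $P$ and contains no vertex, so it lies strictly inside $\Gamma$. Hence $s,t<1$. With $B_E=\operatorname{diag}(1,1,-1)$ and $B_\Gamma=\operatorname{diag}(s,t,-1)$, statement \eqref{sym} gives
\[
G_{13}=-G_{31}=sG_{13},\qquad G_{23}=-G_{32}=tG_{23}.
\]
So $G_{31}=G_{32}=0$. Thus $F_P$ is constant and $d_P=0$.
\end{proof}

\end{document}
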